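\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dtr}{dtr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\title{The least number of constraints for Laplace maps of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an operator of the form
\[\p_1\p_2\cdots\p_n+a_1\p_2\cdots\p_n+\dots+a_{12\ldots n}\]
has a nontrivial Laplace map, of whatever order, only if it satisfies at least $2^{n-1}-2$ independent differential constraints, and that this number is attained. For first order $n\times n$ systems with nonzero off-diagonal entries we obtain the bound $2(n-2)$, attained for $n=3$. Among generic scalar operators of order at least two with a squarefree principal symbol, only those of second order in two variables have nontrivial Laplace maps.
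\end{abstract}

\section{Introduction}

A Laplace map is a differential substitution carrying the solutions of one linear partial differential equation to solutions of another of the same shape. In operator terms it is a relation
\begin{equation}\label{int}
L^\sigma M=NL,
\end{equation}
also called a Darboux transformation. Second order hyperbolic operators in the plane always have such maps \cite{D}, and Shemyakova has classified them in every order \cite{S1}.

Elsewhere the known obstructions concern intertwiners $M$ of low order. Ganzha \cite{G} shows that a general second order operator in three or more variables has no first order intertwiner. She remarks that the functional dimension of the set of pairs $(L,M)$ is not known in general. Shemyakova \cite{S2} finds conditions for invertible first order maps of third order operators in the plane. Hobby and Shemyakova \cite{HS1} classify first order maps and construct higher order ones of \emph{continued type}.

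Our starting point is Athorne's paper \cite{A2}, which treats the case $n=3$ of the operators
\begin{equation}\label{class}
L_I=\sum_{J\subseteq I}a_{I\setminus J}\p_J,\qquad I=\{1,\ldots,n\},\quad \p_J=\prod_{j\in J}\p_j,\quad a_\emptyset=1,
\end{equation}
and, following \cite{A1}, of the systems
\begin{equation}\label{system}
\cL=\diag(\p_1,\ldots,\p_n)+H,\qquad H=(h_{ij}).
\end{equation}
For invariants and related maps see \cite{AY1,AY2,HS2}. Athorne shows by direct calculation that the intertwiners $L_1$ and $L_{12}$ constrain the invariants of $L_{123}$, and finds that a deformation of $L_1$ appears to do so too. This leaves open whether some other $M$ needs fewer constraints, or none.

We settle this question for all $n$ and all $M$, with coefficients in any differential extension field.
\begin{itemize}
\item A nontrivial map between operators \eqref{class} determines a partition of $I$ into at least two blocks. The number of constraints is bounded below in terms of the block sizes, and its least possible value is exactly $2^{n-1}-2$ (Theorem \ref{T1}).
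\item A system \eqref{system} with nonzero off-diagonal entries needs at least $2(n-2)$ constraints. This is exact for $n=3$ (Theorem \ref{T2}).
\item An operator of order $d\ge2$ with squarefree principal symbol and generic lower order terms has no nontrivial map unless $n=d=2$ (Theorem \ref{T3}).
\end{itemize}
Two conclusions of \cite{A2} have to be revised as a result. The second order intertwiner needs as many constraints as the first order one, and the deformed $3\times3$ map is not free of constraints.

Section 2 fixes definitions and extends the classical maps to the families which attain our bounds. Section 3 sets up the method, which is to linearise \eqref{int} in the coefficients and compare leading terms. Section 4 derives the three theorems, and Section 5 returns to third order.

\section{The classical case and its extensions}

Let $F_0\subseteq F$ be differential fields of characteristic zero with commuting derivations $\p_1,\ldots,\p_n$, $n\ge2$. Put $D=F[\p_1,\ldots,\p_n]$ and write $c_{,i}$ for the $\p_i$ derivative of $c$. We take $F$ to be finitely generated as a differential field over $F_0$ and to contain all the coefficients in \eqref{int}. Intertwiners built from solutions of auxiliary equations are therefore allowed. The operators $L$ and $L^\sigma$ are both of the form \eqref{class}, or both of the form \eqref{system}, except in Section \ref{other}.

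Replacing $(M,N)$ by $(M-TL,N-L^\sigma T)$ preserves \eqref{int} and the action on $\ker L$. The map is \emph{trivial} if $M$ can be turned in this way into a function or, for systems, a diagonal matrix of functions. Division by $L$ gives a unique \emph{reduced} representative of $M$. In the scalar case this has no term divisible by $\p_I$, and for systems its $i$th column is free of $\p_i$ for each $i$. A reduced $M$ of positive order is nontrivial.

We write $\dtr L$ for the differential transcendence degree \cite{K} over $F_0$ of the coefficients of $L$. This is the largest number of them which satisfy no nonzero differential polynomial over $F_0$. For the general member of a family it counts arbitrary functions of $n$ variables. The \emph{number of constraints} is $2^n-1-\dtr L$ for \eqref{class} and $n^2-\dtr\cL$ for \eqref{system}. Functions are called \emph{independent} if they are differentially algebraically independent.

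\subsection{Scalar form}\label{exscalar}

The classical map rests on the identity
\begin{equation}\label{classical}
(NC+q)M=N(CM+q),\qquad N=qMq^{-1},\quad 0\ne q\in F,
\end{equation}
applied to $L_{12}=L_2L_1+I_{21}$. We iterate it as in the continued construction of \cite{HS1}.

Partition $I$ into nonempty blocks $B_1,\ldots,B_r$ of sizes $n_1,\ldots,n_r$, with $r\ge2$. Let $C_a$ be an operator of the form \eqref{class} on the labels $B_a$. Take the coefficients of the $C_a$, together with functions $q_2,\ldots,q_r$, to be independent, and put
\begin{equation}\label{cont}
P_0=1,\quad P_1=C_1,\quad P_a=C_aP_{a-1}+q_aP_{a-2},\qquad L=P_r,\quad M=P_{r-1}.
\end{equation}
Define $E_1=1$, $P_1^\sigma=C_1$ and
\[E_a=q_aP^\sigma_{a-1}q_a^{-1},\qquad P^\sigma_a=E_aC_a+q_aE_{a-1}.\]
By induction $P_a^\sigma P_{a-1}=E_aP_a$, and both $P_a$ and $P^\sigma_a$ have the form \eqref{class} on $B_1\cup\dots\cup B_a$. So $M$ gives a nontrivial Laplace map of $L$.

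The coefficient of $\p_{B_a}$ in $P_a$ is $P_{a-1}$. In particular $M=L_{I\setminus B_r}$, an intertwiner of the kind used in \cite{A2}. Dividing $P_a$ by $P_{a-1}$ recovers $C_a$ and $q_a$. All the parameters thus lie in the differential field generated by the coefficients of $L$, and
\begin{equation}\label{attain}
\dtr L=\sum_a(2^{n_a}-1)+r-1=\sum_a2^{n_a}-1.
\end{equation}

\subsection{System form}\label{exsystem}

Let $b=(b_2,\ldots,b_n)$ be a row and $c=(c_2,\ldots,c_n)^T$ a column of independent functions, and let $\Lambda=\diag(\p_2,\ldots,\p_n)$. Multiplying out verifies
\[
\begin{pmatrix}\p_1&-b\\ c_{,1}&\Lambda+cb\end{pmatrix}
\begin{pmatrix}1&b\\0&\p_1\end{pmatrix}
=\begin{pmatrix}1&0\\-c&\p_1\end{pmatrix}
\begin{pmatrix}\p_1&b_{,1}\\ c&\Lambda+cb\end{pmatrix}.
\]
This is a nontrivial map of the last matrix. Conjugate that matrix by $\diag(g_1,\ldots,g_n)$, where the $g_i$ are further independent functions. The resulting $\cL$ has nonzero off-diagonal entries, and for $j\ge2$
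\[h_{11}=\frac{g_{1,1}}{g_1},\quad h_{j1}=\frac{c_jg_1}{g_j},\quad h_{jj}=\frac{g_{j,j}}{g_j}+c_jb_j,\quad h_{1j}=\frac{b_{j,1}g_j}{g_1}.\]
Eliminating $c_j$ and $b_j$ leaves an equation for $g_j$ in which $g_{j,1j}$ occurs. All the parameters are therefore differentially algebraic over the entries of $H$, and $\dtr\cL=3n-2$. The family has $(n-1)(n-2)$ constraints, and none in the classical case $n=2$.

\section{Methodology}

We use K\"ahler differentials of differential fields \cite{J} and localisation along the characteristic variety. Skew fields of operators appear in the study of Laplace maps in \cite{G}. The use of two characteristic covectors with a prescribed difference is familiar from inverse problems \cite{SU}.

\subsection{Symbols}

We need two gradings on $D$. In the \emph{ordinary} grading, $\deg P$ is the order of $P$ and $\hat P(\xi)$ is its principal symbol. In the \emph{monomial} grading, $\hat P=c\,\xi^\alpha$ is the leading term for the graded lexicographic order on $\mathbb Z^n$, and $\deg P=\alpha$. In both, $\deg0=-\infty$. Degree and symbol extend to the skew field of fractions $Q$ of $D$, the element $P^{-1}P'$ having degree $\deg P'-\deg P$ and symbol $\hat P'/\hat P$.

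Let $f$ be a differential indeterminate over $F$. The operators with coefficients linear homogeneous in $f$ and its derivatives form a bimodule isomorphic to $D\otimes_FD$, by $u\otimes v\mapsto ufv$. We embed it in $Q\otimes_FQ$ and keep the notation $ufv$.

Call a finite family in $Q$ \emph{adapted} if its symbols are linearly independent over $F$. A finite dimensional left or right $F$-subspace of $Q$ contains elements of only finitely many degrees. It therefore has an adapted basis, which may be chosen to extend one of any given subspace. Hence a nonzero $w\in Q\otimes_FQ$ can be written as $\sum u_rc_{rs}fv_s$ with $(u_r)$ and $(v_s)$ adapted and $c_{rs}\in F$. Let $\deg w$ be the largest value of $\deg u_r+\deg v_s$ with $c_{rs}\neq0$, and put
\begin{equation}\label{symb}
\hat w=\sum c_{rs}\,\hat u_r(\eta)\,\hat v_s(\xi),
\end{equation}
summed over the terms of that degree. These are independent of choices, because $\gr(U\otimes U')=\gr U\otimes\gr U'$ for finite dimensional filtered vector spaces. The symbol of $uwv$ is $\hat u(\eta)\hat w\,\hat v(\xi)$. For $\gamma\ge\deg w$ we put $[w]_\gamma=\hat w$ if $\gamma=\deg w$, and $[w]_\gamma=0$ otherwise.

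Throughout,
\[k=\eta-\xi,\qquad K=F(k_1,\ldots,k_n).\]
Since $f_{,i}=\p_if-f\p_i$, the operator $P(f)\,\p^\beta$ has symbol $\hat P(k)\xi^\beta$. Here $P(f)$ is the function obtained by applying $P\in D$ to $f$.

\subsection{Variations}

A \emph{variation} is a derivation $\delta:F\to\{P(f):P\in D\}$ which vanishes on $F_0$ and commutes with the $\p_i$.

\begin{lemma}\label{var}
Let $\mathcal C\subset F$ and $a\in F$. If every variation which kills $\mathcal C$ also kills $a$, then $a$ is differentially algebraic over the differential field $F_0\langle\mathcal C\rangle$.
\end{lemma}

\begin{proof}
The space $\Omega$ of K\"ahler differentials of $F$ over $F_0\langle\mathcal C\rangle$ is a finitely generated left $D$-module with $\p_i\,dc=d(c_{,i})$ \cite{J}. Suppose $a$ is differentially transcendental. Its derivatives are algebraically independent, so their differentials are linearly independent and $da$ is not a torsion element. Thus $da\ne0$ in $Q\otimes_D\Omega$, and some $D$-linear map $\lambda:\Omega\to Q$ has $\lambda(da)\ne0$. After right multiplication by a common denominator, $\lambda$ takes values in $D$. Then $\delta c=\lambda(dc)(f)$ is a variation which kills $\mathcal C$ but not $a$.
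\end{proof}

Give $c_1,\ldots,c_m\in F$ fixed weights $\omega_\nu$, and suppose the $\delta c_\nu=P_\nu(f)$ are not all zero. The \emph{leading vector} of $\delta$, in $K^m$, has entry $\hat P_\nu(k)$ where $\deg P_\nu+\omega_\nu$ is maximal and $0$ elsewhere.

\begin{lemma}\label{count}
If all leading vectors lie in a $K$-subspace of dimension $t$, then $\dtr(c_1,\ldots,c_m)\le t$.
\end{lemma}

\begin{proof}
Choose $t$ coordinates onto which the subspace projects injectively. A variation killing the corresponding $c_\nu$ can have no nonzero leading vector, so it kills every $c_\nu$. Apply Lemma \ref{var}.
\end{proof}

Applied to coefficients, $\delta$ obeys the Leibniz rule on operators. With $X=\delta L$ and $Y=\delta L^\sigma$, relation \eqref{int} gives
\begin{equation}\label{lin}
NX-YM=L^\sigma\,\delta M-\delta N\,L.
\end{equation}
For scalar operators we give the coefficient of $\p^\beta$ the weight $\deg\p^\beta$. The leading vector for $L$ is then $\hat X$, regarded as a polynomial in $\xi$ over $K$. The leading vector for the pair $(L,L^\sigma)$ is
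\[(x,y)=([X]_\gamma,[Y]_\gamma),\qquad\gamma=\max(\deg X,\deg Y).\]

We may adjoin a differential indeterminate $g$ and replace $(L^\sigma,M,N)$ by $(gL^\sigma g^{-1},gM,gN)$. Some coefficient of $L^\sigma$ changes by a nonzero linear combination of the $g_{,i}/g$, and becomes differentially transcendental over the old field. We always assume this done, so that
\begin{equation}\label{gauge}
\dtr(L,L^\sigma)\ge\dtr L+1.
\end{equation}
For systems we use a diagonal matrix of indeterminates. The $n$ entries $h^\sigma_{ii}$ are then independent over $F_0\langle H\rangle$.

\subsection{Localisation}

Let $p=p_1\cdots p_s$ be a product of pairwise coprime, absolutely irreducible forms in $F[\xi]$. Let $Z_{ij}$ be the irreducible variety
\[Z_{ij}:\qquad p_i(\xi)=0,\quad p_j(\eta)=0.\]
By vanishing on $Z_{ij}$ we mean vanishing identically. Suppose we have rings $D\subseteq R_i\subseteq Q$ such that no symbol of an element of $R_i$ has a pole along $p_i=0$.

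\begin{lemma}\label{restrict}
Let $\ell\in R_i$ and $\ell'\in R_j$ have symbols vanishing on $p_i=0$ and $p_j=0$ respectively. Suppose $w,w'\in R_j\otimes R_i$ and
\[w-w'\in\ell'R_j\otimes R_i+R_j\otimes R_i\ell.\]
Then $[w]_\gamma=[w']_\gamma$ on $Z_{ij}$ whenever $\gamma\ge\deg w,\deg w'$. In particular, if $\hat w$ does not vanish on $Z_{ij}$, then $\deg w\le\deg w'$.
\end{lemma}

\begin{proof}
We have $w-w'\in U'\otimes V+U\otimes V'$ for finite dimensional subspaces $U'\subseteq U\subset R_j$ and $V'\subseteq V\subset R_i$, with $U'\subset\ell'R_j$ and $V'\subset R_i\ell$. Take adapted bases of $U$ and $V$ extending those of $U'$ and $V'$. Every term in the expansion of $w-w'$ has a factor in $U'$ or $V'$. So every term of its symbol \eqref{symb} vanishes on $Z_{ij}$.
\end{proof}

When $p_i=\xi_i$ we use $R_i=Q_i[\p_i]$, where $Q_i$ is the skew field generated by $F$ and the $\p_l$ with $l\ne i$. In either grading the symbols of $Q_i$ are free of $\xi_i$, so $R_i$ has the required property. Let $\ell\in R_i$ have degree one in $\p_i$ and symbol vanishing on $\xi_i=0$. Any $P\in R_i$ is uniquely $T\ell+P'$ with $T\in R_i$ and $P'\in Q_i$. The symbols of the two terms cannot cancel, so
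\begin{equation}\label{rem}
\deg P'\le\deg P,\quad\text{with equality if $\hat P$ is free of $\xi_i$.}
\end{equation}

Now let $L$ and $L^\sigma$ be scalar operators with symbol $p$. For each $i$ we shall find decompositions
\begin{equation}\label{div}
M=T_iL+M_i,\qquad T_i,M_i\in R_i,
\end{equation}
of one of two kinds. Either $m_i=\hat M_i$ does not vanish on $p_i=0$, and we put $\mu_i=\deg M_i$. Or $M_i$ can be taken to be zero or of arbitrarily low degree, and we put $\mu_i=-\infty$.

\begin{lemma}\label{key}
If $\mu_i$ and $\mu_j$ are finite, every leading vector $(x,y)$ satisfies on $Z_{ij}$
\[x=0\ \text{ if }\mu_j>\mu_i,\qquad y=0\ \text{ if }\mu_j<\mu_i,\qquad m_j(\eta)x=m_i(\xi)y\ \text{ if }\mu_j=\mu_i.\]
If $\mu_j>\mu_i=-\infty$, then every $\hat X$ vanishes on $Z_{ij}$.
\end{lemma}

\begin{proof}
Put $N_j=N-L^\sigma T_j$. Then $N_jL=L^\sigma M_j$, so $\hat N_j=m_j$. By \eqref{lin},
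\[N_jX-YM_i=L^\sigma(\delta M-T_jX)+(YT_i-\delta N)L.\]
For the first claim apply Lemma \ref{restrict} in degree $\gamma+\max(\mu_i,\mu_j)$. For the second, first choose $M_i$ so that $\deg YM_i<\deg N_jX$.
\end{proof}

\section{Arbitrary order}

\subsection{Scalar form}

Consider a nontrivial map between operators \eqref{class}, with $M$ reduced. Use the monomial grading, so that $p=\xi_1\cdots\xi_n$. Let $M_i\in Q_i$ be the remainder of $M$ on division by $L$ in $Q_i[\p_i]$. If $\mu_i$ is finite, its $i$th component is zero.

The vector $\alpha=\deg M$ is nonzero, since the map is nontrivial. Some component $\alpha_i$ is zero, since $M$ is reduced, and then $\mu_i=\alpha$ by \eqref{rem}. On the other hand $\mu_l\ne\alpha$ whenever $\alpha_l\ne0$. So \emph{the $\mu_i$ are not all equal}. Let $B_1,\ldots,B_r$ be the level sets of $i\mapsto\mu_i$ in increasing order of $\mu_i$, and put $n_a=|B_a|$. We call this ordered partition the \emph{type} of the map. The map is \emph{nondegenerate} if every $\mu_i$ is finite.

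The polynomials in $K[\xi]$ of degree at most one in each $\xi_l$ have the basis
\[e_S=\prod_{l\in S}\xi_l\prod_{l\notin S}\eta_l,\qquad S\subseteq I,\quad\eta_l=\xi_l+k_l.\]
For $i\ne j$, restriction to $Z_{ij}$ means putting $\xi_i=0$ and $\xi_j=-k_j$. This kills $e_S$ unless $j\in S$ and $i\notin S$, and the surviving $e_S$ stay linearly independent over $K$. So a polynomial vanishes on $Z_{ij}$ exactly when it involves no $e_S$ with $j\in S$ and $i\notin S$. Also $L$ and $L^\sigma$ are monic, so $x$, $y$ and $\hat X$ have no term in $\xi_1\cdots\xi_n$. The coefficients of each in this basis therefore sum to zero.

\subsubsection{Nondegenerate maps}

Let $U$ be the $K$-space of pairs $(x,y)$ which obey these sum conditions and the conditions of Lemma \ref{key} for $i\neq j$.

If $e_S$ occurs in $x$, then $\mu_j\le\mu_i$ for all $j\in S$ and $i\notin S$. Thus $S$ is the union of $B_1,\ldots,B_{a-1}$ and a subset of $B_a$, for some $a$. There are $1+\sum_a(2^{n_a}-1)$ such sets. Hence $x$ lies in a space of dimension $\sum_a(2^{n_a}-1)$.

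If $x=0$, then $y$ vanishes on every $Z_{ij}$ with $i\ne j$ and $\mu_j\le\mu_i$. So $e_S$ occurs in $y$ only if $\mu_j>\mu_i$ for all $j\in S$ and $i\notin S$. Then $S$ is empty or equal to $B_a\cup\dots\cup B_r$ for some $a$. There are $r+1$ such sets, so $y$ lies in a space of dimension $r$.

It follows that $\dim U\le\sum_a2^{n_a}$. Lemma \ref{count} and \eqref{gauge} give
\[\dtr L\le\sum_a2^{n_a}-1.\]

This is the value \eqref{attain}, and the map \eqref{cont} does have type $(B_1,\ldots,B_r)$. To see this, run its recurrence backwards modulo $DL$. We obtain $P_{a-1}\equiv W_aM$, where
\[W_{r+1}=0,\quad W_r=1,\quad W_{a-1}=q_a^{-1}(W_{a+1}-C_aW_a).\]
Neither $W_a$ nor $P_{a-1}$ involves $\p_i$ for $i\in B_a$. For such $i$ we thus have
\[M_i=W_a^{-1}P_{a-1},\qquad\mu_i=\sum_{b<a}\deg C_b-\sum_{b>a}\deg C_b,\]
and this increases strictly with $a$.

\subsubsection{Degenerate maps}

Here $\mu_i=-\infty$ exactly for $i\in B_1$. By Lemma \ref{key}, $\hat X$ vanishes on $Z_{ij}$ for $i\in B_1$ and $j\notin B_1$. So $e_S$ occurs in $\hat X$ only if $S\subseteq B_1$ or $S\supseteq B_1$. There are $2^{n_1}+2^{n-n_1}-1$ such sets, and Lemma \ref{count} gives
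\[\dtr L\le2^{n_1}+2^{n-n_1}-2.\]

Merging two blocks does not decrease $\sum_a2^{n_a}$, and $2^m+2^{n-m}\le2^{n-1}+2$ for $0<m<n$. We have proved the following.

\begin{theorem}\label{T1}
Suppose there is a nontrivial Laplace map, of any order, from $L$ to $L^\sigma$, both of the form \eqref{class}. Then $L$ satisfies at least $2^{n-1}-2$ constraints, that is, $\dtr L\le2^{n-1}+1$.

If the map is nondegenerate with block sizes $n_1,\ldots,n_r$, then $L$ satisfies at least $2^n-\sum_a2^{n_a}$ constraints. For every type this number is attained by \eqref{cont}. In particular $2^{n-1}-2$ is attained both with $M=L_1$ and with $M=L_{1\ldots n-1}$.
\end{theorem}

The constraints fall on the gauge invariants. Conjugating $L$ by an indeterminate $g$ preserves both the invariants and the existence of a nontrivial map, and it makes $a_1$ differentially transcendental over the invariants. So at most $2^{n-1}$ invariants can be independent.

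The constraints are also uniform in each order. Fix $m$ and, for $n\ge3$, any $2^{n-1}+2$ of the coefficients of $L$. Regard \eqref{int}, with $M$ reduced and $M,N$ of order at most $m$, as a system of differential polynomials over $\mathbb Q$. Its radical differential ideal is a finite intersection of prime differential ideals, by the Ritt--Raudenbush theorem \cite{K}. Apply Theorem \ref{T1} in the fraction field of each quotient. Each prime contains either all coefficients of positive order in $M$, or a nonzero differential polynomial in the chosen coefficients. The product of these polynomials vanishes whenever $L$ has a nontrivial map of order at most $m$. For smooth coefficients it vanishes at every point where $M$ has positive order.

\subsection{System form}

Let $\cL^\sigma M=N\cL$ be a nontrivial map between systems \eqref{system}, with $M$ reduced and $h_{ij}\ne0$ for $i\ne j$. We use the ordinary grading and $R_i=Q_i[\p_i]$. The degree of a matrix is the largest degree of an entry, and $\epsilon_i$ is the $i$th unit column.

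\subsubsection{Reduction to scalar relations}

Deleting row and column $i$ of $\cL$ leaves a matrix over $Q_i$. It kills no nonzero column, as one sees from an entry of largest degree, so it is invertible. Hence there are a unique column $v_i$ and a unique row $w_i$ over $Q_i$, each with $i$th entry $1$, such that
\[\cL v_i=\epsilon_i\ell_i,\qquad w_i\cL=\ell_i\epsilon_i^T,\qquad\ell_i=w_i\cL v_i\in\p_i+Q_i.\]
Looking again at an entry of largest degree, we find that the other entries have negative degree. So $\hat\ell_i=\xi_i$ and, for $l\ne i$,
\begin{equation}\label{vw}
(v_i)_l=-h_{li}\p_l^{-1}+\cdots,\qquad(w_i)_l=-h_{il}\p_l^{-1}+\cdots,
\end{equation}
up to terms of degree at most $-2$. Define $v_i^\sigma$, $w_i^\sigma$ and $\ell_i^\sigma$ likewise.

Divide entrywise to get $Mv_i=t\ell_i+u$ with $u$ over $Q_i$. Then
\begin{equation}\label{u}
\cL^\sigma u=(N\epsilon_i-\cL^\sigma t)\ell_i.
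\end{equation}
Outside row $i$ the left side lies in $Q_i$, so it vanishes there. Thus $u=v_i^\sigma M_i$ for some $M_i\in Q_i$. In the same way $w_i^\sigma N=\ell_i^\sigma t'+N_iw_i$ with $N_i\in Q_i$. Multiplying \eqref{u} by $w_i^\sigma$ gives
\[\ell_i^\sigma M_i=N_i\ell_i+\ell_i^\sigma(t'_i-t_i)\ell_i.\]
Comparing powers of $\p_i$ shows that $t_i'=t_i$ and then that $N_i=M_i$.

Put $\mu_i=\deg M_i$ and $\alpha=\deg M$. By \eqref{rem}, every $\mu_i$ is at most $\alpha$. Suppose the entry $M_{li}$ has degree $\alpha$. Then $(Mv_i)_l$ has symbol $\hat M_{li}$, which is free of $\xi_i$, so its remainder $(v_i^\sigma)_lM_i$ has degree $\alpha$. This forces $l=i$ and $\mu_i=\alpha$. If $\alpha$ were zero, $M$ would be a diagonal matrix of functions. Therefore $\max\mu_i=\alpha\ge1$.

For a variation put $X=\delta H$ and $Y=\delta H^\sigma$, and for $i\ne j$ put
\[X^{ji}=w_jXv_i,\qquad Y^{ji}=w_j^\sigma Yv_i^\sigma.\]
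Multiplying \eqref{lin} by $w_j^\sigma$ on the left and $v_i$ on the right gives
\begin{equation}\label{syslin}
M_jX^{ji}-Y^{ji}M_i\in\ell_j^\sigma R_j\otimes R_i+R_j\otimes R_i\ell_i,
\end{equation}
to which Lemma \ref{restrict} applies.

We need two facts about a nonzero $X$, of degree $a$ say.
\begin{enumerate}
\item[(a)] We have $\deg X^{ji}\le a$ and $[X^{ji}]_a=[X_{ji}]_a$. This is a polynomial in $k$, so it vanishes on $Z_{ij}$ only if it is zero. The corresponding statement holds for $Y$.
\item[(b)] Suppose $X$ has zero diagonal and an entry of degree $a$ in row $j$ or column $i$. Then $\deg X^{ji}\ge a-1$, and the symbol of $X^{ji}$ does not vanish on $Z_{ij}$.
\end{enumerate}
Fact (a) is immediate from \eqref{vw}, and gives (b) when $\deg X_{ji}=a$. When $\deg X_{ji}<a$,
\[[X^{ji}]_{a-1}=[X_{ji}]_{a-1}-\sum_{l\ne i,j}\left(\frac{h_{li}[X_{jl}]_a}{\xi_l}+\frac{h_{jl}[X_{li}]_a}{\eta_l}\right).\]
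The functions $1$, $1/\xi_l$ and $1/\eta_l$ are linearly independent over $K$ on $Z_{ij}$, and $h_{li},h_{jl}\ne0$. This proves (b).

\subsubsection{Counting the constraints}

\emph{Some $M_i$ is zero.} Choose $j$ with $M_j\ne0$. Let $\delta$ kill all entries of $H$ except the $2n-3$ off-diagonal ones in row $j$ or column $i$. Then (b) and \eqref{syslin} force $X=0$. By Lemma \ref{var} there are at least $2n-3$ constraints.

\emph{All $\mu_i$ equal $\alpha$.} Give all entries of $H$ and $H^\sigma$ weight zero. By (a) and \eqref{syslin}, the entries $x_{ji},y_{ji}$ of a leading vector satisfy
\[\hat M_j(\eta)\,x_{ji}(k)=\hat M_i(\xi)\,y_{ji}(k)\quad\text{on }Z_{ij}\qquad(i\ne j).\]
A nonzero solution requires $\hat M_j(\eta)/\hat M_i(\xi)$ to be a function of $k$. For $l\ne i,j$ this gives
\[\frac{\p\log\hat M_i(\xi)}{\p\xi_l}=\frac{\p\log\hat M_j(\eta)}{\p\eta_l}.\]
The two sides involve disjoint sets of coordinates on $Z_{ij}$ and are homogeneous of degree $-1$, so both vanish. Thus $\hat M_i$ is an $F$-multiple of $\xi_j^\alpha$, which for each $i$ allows at most one $j$. The off-diagonal entries therefore contribute at most $n$ dimensions, and the diagonal ones at most $2n$. By Lemma \ref{count}, $\dtr\cL+n\le3n$. There are at least $n(n-2)\ge2(n-2)$ constraints.

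\emph{The $\mu_i$ are finite and not all equal.} Let $A$ and $B$ be the sets of indices where $\mu_i$ is greatest and least, and let $\Delta>0$ be the difference of these values. Let $\mathcal C$ consist of the diagonal entries of $H$ and $H^\sigma$, the $h_{ji}$ with $j\notin A$ and $i\notin B$, and the $h^\sigma_{ji}$ with $(j,i)\in A\times B$.

Suppose $\delta$ kills $\mathcal C$ and $X\ne0$. Put $a=\deg X$ and $b=\deg Y$. An entry of $X$ of degree $a$ lies in row $j$ or column $i$ for some $(j,i)\in A\times B$. By (b) and \eqref{syslin}, $\deg Y^{ji}\ge a-1+\Delta$. Since $Y_{ji}=0$, (a) gives $\deg Y^{ji}\le b-1$, and so
\[b\ge a+\Delta.\]
But $Y$ attains its degree at an off-diagonal position $(j',i')\notin A\times B$. There (a) and \eqref{syslin} give
\[b\le a+\mu_{j'}-\mu_{i'}<a+\Delta,\]
a contradiction. So $X=0$, and Lemma \ref{var} gives $\dtr\cL+n\le|\mathcal C|$.

Put $s=|A|$ and $t=|B|$. The list $\mathcal C$ omits $(n-1)(s+t)-st$ entries of $H$ and contains $n+st$ entries of $H^\sigma$. The number of constraints is therefore at least
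\begin{align*}
(n-1)(s+t)-2st&=s(s-1)+t(t-1)+(s+t)(n-s-t)\\
&\ge2(s-1)+2(t-1)+2(n-s-t)=2(n-2).
\end{align*}
With Section \ref{exsystem}, the three cases give the following.

\begin{theorem}\label{T2}
If a system \eqref{system} with nonzero off-diagonal entries has a nontrivial Laplace map of any order, it satisfies at least $2(n-2)$ constraints. There are such systems with exactly $(n-1)(n-2)$ constraints, so the bound is attained for $n=2$ and $n=3$.
\end{theorem}

\subsection{Other principal symbols}\label{other}

Now let $p\in F_0[\xi]$ be any squarefree form of degree $d\ge2$. Let $L$ have principal symbol $p$, and let the coefficients of all $\p^\beta$ with $|\beta|<d$ be independent over $F_0$. Suppose that $(n,d)\ne(2,2)$ and that there is a nontrivial map to some $L^\sigma$ with principal symbol $p$. We derive a contradiction, using the ordinary grading.

Subtracting multiples of $L$, we may assume that $p\nmid\hat M$ and $\deg M\ge1$. After a finite extension of $F$, the form $p=p_1\cdots p_s$ splits into absolutely irreducible factors.

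The multiplicative set $S_i=\{P\in D:p_i\nmid\hat P\}$ satisfies the left Ore condition. Indeed, for $P\in S_i$ and $P'\in D$ let $\mathcal J=\{C\in D:CP'\in DP\}$. The module $D/\mathcal J$ embeds in $D/DP$, and the characteristic variety of a submodule lies in that of the module \cite[Appendix D]{HTT}. So a power of $\hat P$ is the symbol of an element of $\mathcal J$, and $\mathcal J$ meets $S_i$. We take $R_i=S_i^{-1}D$.

If $\hat M$ vanishes on $p_i=0$, then $\hat M/p$ has no pole there, because $p$ is squarefree. It is thus the symbol of some $T\in R_i$, and $M-TL$ has lower degree than $M$. Repetition gives \eqref{div}. Note that $M_i=M$ if $p_i\nmid\hat M$, which holds for at least one $i$, and that $\mu_i<\deg M$ otherwise.

Let $V\subset K[\xi]$ be the space of polynomials of degree less than $d$. Then $\dtr L=\dim V$, and $x$, $y$ and $\hat X$ lie in $V$. Put
\[\mathcal A=K[\xi]/\big(p(\xi),\,p(\xi+k)\big),\]
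and let $\bar V$ be the image of $V$ in $\mathcal A$. The ring $\mathcal A$ is a localisation of $F[\xi]/(p)\otimes_FF[\eta]/(p)$, so it is reduced. Its components correspond to those $Z_{ij}$ on which $k=\eta-\xi$ has dense image. These include all $Z_{ij}$ with $i\ne j$, since the closure of the image is then irreducible and contains two distinct hypersurfaces.

\begin{lemma}\label{comm}
The kernel of $V\to\bar V$ has dimension one. If $\rho$ lies in the total ring of fractions of $\mathcal A$ and $\rho\bar V\subseteq\bar V$, then $\rho\in K$.
\end{lemma}

\begin{proof}
The leading form in $\xi$ of $p(\xi+k)-p(\xi)$ is $p'=\sum k_l\,\p p/\p\xi_l$. It is coprime to $p$ because $p$ is squarefree. So $p,p'$ is a regular sequence, and the degree filtration of $\mathcal A$ has graded ring $\mathcal G=K[\xi]/(p,p')$. In degrees less than $d$ the ideal $(p,p')$ is spanned by $p'$. This proves the first claim.

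We use standard properties of complete intersections \cite{E}. If $n\ge3$, then $\mathcal G$ is Cohen--Macaulay of positive dimension and has zero socle. If $n=2$, its socle lies in degree $2d-3$, which is at least $d$ because $d\ge3$. In either case a nonzero homogeneous element of degree less than $d$ has a nonzero product with some $\xi_l$.

Now $\rho=\rho\cdot1$ lies in $\bar V$. If $\rho\notin K$, its filtration degree $e$ satisfies $1\le e<d$. Then $\rho\,\xi^\beta$ has filtration degree exactly $d$ for some monomial of degree $d-e<d$. This contradicts $\rho\bar V\subseteq\bar V$.
\end{proof}

If some $\mu_i=-\infty$, Lemma \ref{key} confines $\hat X$ to a subspace of $V$ which does not contain $1$. Then $\dtr L<\dim V$ by Lemma \ref{count}, which is false. So all $\mu_i$ are finite. Let $U\subseteq V\oplus V$ be defined by the conditions of Lemma \ref{key} on the components of $\mathcal A$. By Lemma \ref{count} and \eqref{gauge},
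\begin{equation}\label{big}
\dim U\ge\dim V+1.
\end{equation}

Suppose the $\mu_i$ are not all equal. Let $V_+\subset V$ consist of the polynomials vanishing on the components with $\mu_j>\mu_i$, and $V_-$ of those vanishing on all other components. Both sets of components are nonempty. If $(x,y)\in U$ then $x\in V_+$, and if also $x=0$ then $y\in V_-$. Since $V_+\cap V_-$ is the kernel of $V\to\bar V$,
\[\dim U\le\dim V_++\dim V_-=\dim(V_++V_-)+1.\]
By \eqref{big}, $V=V_++V_-$. The idempotent equal to $1$ on the first set of components and $0$ on the second therefore preserves $\bar V$. This contradicts Lemma \ref{comm}.

So the $\mu_i$ are all equal, and every $m_i$ is the polynomial $m=\hat M$, which is coprime to $p$. The space $U$ is defined by the relation $y=\rho x$ over $\mathcal A$, where $\rho=m(\eta)/m(\xi)$. The projection $(x,y)\mapsto x$ has a one dimensional kernel on $U$, so by \eqref{big} its image is $V$. Thus $\rho\bar V\subseteq\bar V$, and $\rho\in K$.

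The $K$-automorphism $\xi\mapsto-\xi-k$ of $\mathcal A$ sends $(\xi,\eta)$ to $(-\eta,-\xi)$, and so sends $\rho$ to $1/\rho$. Hence $\rho=\pm1$, and $m(\eta)=\pm m(\xi)$ on some $Z_{ij}$. Putting $\xi=0$ and using $\deg m\ge1$ gives $p_j\mid m$. This is the final contradiction.

For $n=d=2$, once $p$ is split we can write $L=CM+q$ with $C,M$ of first order and $0\ne q\in F$. Then \eqref{classical} supplies a nontrivial map. We conclude as follows.

\begin{theorem}\label{T3}
Let $L$ have a squarefree principal symbol $p\in F_0[\xi_1,\ldots,\xi_n]$ of degree $d\ge2$, and let all its lower order coefficients be independent over $F_0$. Then $L$ has a nontrivial Laplace map to an operator with principal symbol $p$, over some differential extension field, if and only if $n=d=2$.
\end{theorem}

\section{Third order case}

For $n=3$, every nontrivial map in Theorems \ref{T1} and \ref{T2} needs at least two constraints. So the two constraints found in \cite{A2} for $M=L_1$ cannot be reduced by deforming the intertwiner or by raising its order. Theorem \ref{T2} also covers the deformed $3\times3$ intertwiner of that paper, whose second row $(0,\p_1+u_{22},0)$ is reduced and of positive order.

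For $M=L_{12}$, only one constraint is given in \cite{A2}. We now find both. With $I_{ij}=L_{ij}-L_iL_j$, write
\[L_{123}=L_3L_{12}+R,\qquad R=\alpha L_1+\beta L_2+J,\]
where $\alpha=I_{32}$, $\beta=I_{31}$, and $J$ is the invariant $J_{321}$ of \cite{A2}. Assume $\alpha\beta\ne0$, and put $h=I_{12}$ and $h'=I_{21}$. The relation $L^\sigma_{123}L_{12}=L^\sigma_{12}L_{123}$ can be solved exactly when $L^\sigma_{12}R\in DL_{12}$ for some $L^\sigma_{12}=L_1L_2+b_2L_1+b_1L_2+c$.

Modulo $DL_{12}$ the operators $L_1^2,L_2^2,L_1,L_2,1$ are linearly independent, and
\begin{align*}
L_1R&\equiv\alpha L_1^2+(\alpha_{,1}+J)L_1+\beta_{,1}L_2+J_{,1}-\beta h,\\
L_2R&\equiv\beta L_2^2+\alpha_{,2}L_1+(\beta_{,2}+J)L_2+J_{,2}-\alpha h',\\
L_1L_2R&\equiv\alpha_{,2}L_1^2+\beta_{,1}L_2^2+(\alpha_{,12}+J_{,2}-\alpha h')L_1\\
&\quad+\big(\beta_{,12}+J_{,1}+\beta(h'-2h)\big)L_2+J_{,12}-(\alpha h')_{,1}-(\beta h)_{,2}-Jh.
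\end{align*}
The coefficients of $L_1^2$ and $L_2^2$ give $b_2=-\alpha_{,2}/\alpha$ and $b_1=-\beta_{,1}/\beta$. That of $L_1$ gives
\[c=\theta-(\log\alpha)_{,12}+\frac{\alpha_{,2}\beta_{,1}}{\alpha\beta},\qquad\theta=h'-\left(\frac J\alpha\right)_{,2}.\]
The coefficients of $L_2$ and $1$ leave the necessary and sufficient conditions
\begin{align}
\left(\log\frac\alpha\beta\right)_{,12}+\left(\frac J\alpha\right)_{,2}-\left(\frac J\beta\right)_{,1}&=2(h'-h),\label{c1}\\
\beta\left(\frac{\alpha\theta}\beta\right)_{,1}+\alpha\left(\frac{\beta h}\alpha\right)_{,2}&=J(\theta-h).\label{c2}
\end{align}

Condition \eqref{c2} is the constraint of \cite{A2}, apart from the term $J\theta$, which is absent from the final formula in the arXiv version. Condition \eqref{c1} does not follow from it. For example,
\[L_{123}=\p_3(\p_1+x_2)\p_2+\p_1+x_2+\p_2\]
has $\alpha=\beta=1$, $J=h=0$ and $h'=-1$, so it satisfies \eqref{c2} but not \eqref{c1}. The \emph{weak} Laplace maps proposed in \cite{A2} allow an arbitrary function as remainder. They avoid \eqref{c2} but still require \eqref{c1}.

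\section{Conclusion}

For $n\ge3$ no choice of nontrivial intertwiner removes the constraints on the operators \eqref{class}. Their least number is $2^{n-1}-2$, and the simplest first order map already achieves it. Among generic scalar operators of order at least two with squarefree symbol, the classical case is the only one with nontrivial Laplace maps.

Our method counts the constraints without listing them for a general intertwiner. The following questions remain.
\begin{itemize}
\item Which families attain the bound of Theorem \ref{T1}?
\item For $n\ge4$, can the bound of Theorem \ref{T2} be raised to $(n-1)(n-2)$?
\item Which symbols with repeated factors allow unconstrained maps? Second order parabolic operators in the plane do \cite{TS}.
\end{itemize}

\end{document}
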